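# A Short Proof of Maximin Share Guarantees for Few Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the division of indivisible items among agents with additive valuations. Hummel (IJCAI'23) showed that $n$ agents and at most $n+c$ items admit a maximin share (MMS) allocation once $n\ge\lfloor 0.6597^c\cdot c!\rfloor$ for goods, and once $n\ge\lfloor 0.7838^c\cdot c!\rfloor$ for chores. Feige (2026) has since found asymptotically better bounds. We give a short, self-contained proof of both of Hummel's bounds, for every $c$. We greedily set aside one agent for each set in a fixed family, and show that an MMS partition of any agent who is left over can be handed out unchanged. The same argument shows that $(3/2)^{2c-1}$ agents suffice.

## 1 Introduction

When indivisible items are shared among $n$ agents, a natural benchmark for an agent is her *maximin share* (MMS) [2]. This is the value she can secure by splitting the items into $n$ bundles and taking the worst one. Even with additive valuations, it may be impossible to give all agents their MMS at once [8].

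It is possible when the items outnumber the agents only slightly. Hummel [6] proved that any fixed surplus $c$ can be handled if there are enough agents, and gave an explicit bound on how many are needed. Our aim is to prove this theorem, with its constants, as simply as we can.

### 1.1 Contributions

We give a new proof of the following result.

**Theorem 1** (Hummel [6]). *For every integer $c>0$ there is an $n_c\le\lfloor 0.6597^c\cdot c!\rfloor$ such that every instance with $n\ge n_c$ agents and at most $n+c$ goods has an MMS allocation.*

It follows from a bound that is only exponential in $c$. With $\binom pj=0$ unless $0\le j\le p$, let
$$r_c=c-1+\sum_{j\ge2}\binom{2c-2j}{j}.$$
We will see that $r_c<(3/2)^{2c-1}$.

**Theorem 2.** *Let $c\ge5$. Every instance with $n>r_c$ agents and at most $n+c$ goods has an MMS allocation.*

The argument also gives the companion result for chores.

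**Theorem 3** (Hummel [6]). *For every integer $c>0$ there is an $n_c\le\lfloor 0.7838^c\cdot c!\rfloor$ such that every instance with $n\ge n_c$ agents and at most $n+c$ chores has an MMS allocation.*

The number $r_c$ is the size of a family of sets that does not depend on the valuations. Each set in the family is given its own *representative* among the agents. An agent who represents nothing then divides the items and keeps the largest bundle. Each of her other bundles is acceptable either to every agent or to a representative reserved for it.

The proof of Theorem 2 needs no induction, valid reductions or matching theorems. As in [6], the range $c\le5$ of Theorem 1 is the theorem of Feige, Sapir and Tauber [5], which we prove in the appendix for completeness.

### 1.2 Related Work

Existence was shown for $n+3$ goods by Bouveret and Lemaître [1], for $n+4$ by Kurokawa, Procaccia and Wang [7], and for $n+5$ in [5]. Hummel [6] proves Theorem 1 by induction on $c$, using reductions based on domination between bundles, envy-free matchings, and a separate case analysis for $c=6$. His case analyses for $c=6$ and $c=7$ give better bounds than Theorem 2 for those two values. We neither use nor reprove them.

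The closest work is that of Feige [4], who treats general monotone valuations. His basic argument looks for a partition whose $j$-th largest bundle occurs in the partitions of at least $j$ agents, for every $j$. It classifies the other partitions by an index at which this fails and bounds each class, which shows that $O(4^c)$ agents suffice for goods. Applied to $2c$ goods, that count is at least $2^{2c-1}$, so it does not give Theorem 1 for $6\le c\le13$. A much longer argument in [4] lowers the bound to $(2.0922+o(1))^c$, with a further improvement for additive valuations. These asymptotic bounds are stronger than ours. Ezra and Garbuz [3] show that exponential growth is necessary, even for additive valuations.

We borrow from both [6] and [4]. Lemma 4 is essentially Hummel's, as is the use of the fact that bundles differing in one good are comparable. Handing out the bundles of a single partition, with the largest going to its owner, is the plan of Feige's basic argument. Our contribution is to replace the induction of [6] and the popularity count of [4] by one greedy selection (Lemma 5), and to find a family small enough for every $c\ge6$. The selection is a variant of the familiar fact that a maximal matching covers all neighbours of an unmatched vertex.

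## 2 Preliminaries

An *instance* has agents $N=\{1,\dots,n\}$, items $M=\{1,\dots,m\}$, and an additive valuation $v_i$ for each agent $i$. The items are *goods* if all values are non-negative, and *chores* if all values are non-positive. Outside Section 4 they are goods.

**Definition 1.** The *maximin share* of agent $i$ is $\mu_i=\max_A\min_{B\in A}v_i(B)$, where $A$ ranges over the partitions of $M$ into $n$ possibly empty bundles. Agent $i$ *accepts* a bundle $B$ if $v_i(B)\ge\mu_i$.

An *MMS partition* of $i$ is a partition of $M$ into $n$ bundles that she accepts. An *MMS allocation* is a partition of $M$ that gives each agent one bundle, which she accepts.

**Definition 2.** An instance with goods is *ordered* if $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every agent $i$.

We use three known facts, all proved in the appendix. The first two hold for chores as well.

**Lemma 1** ([1]). *If every ordered instance with $n$ agents and exactly $m$ items has an MMS allocation, then so does every instance with $n$ agents and at most $m$ items.*

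**Lemma 2** (cut and choose). *Every instance with $n\le2$ has an MMS allocation.*

**Lemma 3** ([5]). *Every instance with at most $n+5$ goods has an MMS allocation.*

## 3 Existence for Any Constant

In the lemmas of this section the instance is ordered and $m=n+c$, with $n\ge c\ge1$. The *last $\ell$ goods* are $m-\ell+1,\dots,m$. We begin by moving the best goods into bundles of their own.

**Lemma 4.** *Every agent has an MMS partition with no empty bundle whose singletons are exactly $\{1\},\dots,\{s\}$, for some $s$ with $n-c\le s<n$.*

*Proof.* Fix an agent $i$. She has an MMS partition with no empty bundle, since an empty bundle forces $\mu_i=0$, and then every partition is an MMS partition. Among those with no empty bundle, choose one that minimizes the sum of the indices of the goods in singletons.

Suppose that $\{h\}$ is a singleton and that some $g<h$ lies in a larger bundle. After swapping $g$ and $h$, both bundles are worth at least $v_i(h)\ge\mu_i$, and the sum is smaller. This is a contradiction, so the singletons are $\{1\},\dots,\{s\}$ for some $s$. Finally, $m>n$ gives $s<n$, and $n+c\ge s+2(n-s)$ gives $s\ge n-c$. ∎

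Call such a partition *standard*. In particular, every agent accepts each of $\{1\},\dots,\{n-c\}$, and it remains to divide the last $2c$ goods among some $c$ agents.

The idea of the proof is easiest to see when $n\ge4^c$. Go through the non-empty subsets of the last $2c$ goods. For each one, set aside a new agent who accepts it, if there is such an agent. Some agent is never set aside. Each of the $c$ bundles that her standard partition forms from the last $2c$ goods has therefore had an agent set aside for it. Give these bundles to those agents, and give the goods $1,\dots,n-c$ to the others.

To reach Theorem 1 we set aside fewer agents. First, we let one agent serve several bundles.

**Definition 3.** A non-empty set $S$ is a *stem* of a bundle $B$ if $S\subseteq B$ and $|B\setminus S|\le1$.

**Lemma 5.** *Let $\mathcal S$ be a family of fewer than $n$ non-empty sets of goods. There are an agent $i$ and distinct agents $a_S\ne i$, one for each $S\in\mathcal S$, such that $a_S$ accepts every bundle with stem $S$ that $i$ accepts.*

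*Proof.* List the bundles with stem $S$ as follows: first the sets $S\cup\{g\}$ with $g\notin S$, by increasing $g$, and then $S$ itself. Every agent's values are non-increasing along this list, so every agent accepts an initial segment of it. For each $S\in\mathcal S$ in turn, let $a_S$ be an agent whose segment is longest among the agents not yet chosen. Let $i$ be any agent who is never chosen. ∎

Second, agent $i$ can keep her largest bundle. Her other bundles are confined to few goods.

**Lemma 6.** *Let $K$ be a largest bundle of a standard partition, with ties broken in favour of the bundle containing the lowest-numbered good. Every other bundle $B$ of size $k\ge2$ lies within the last $2c-2k+3$ goods.*

*Proof.* Besides $B$, $K$ and the $s$ singletons, there are $n-s-2$ bundles, each of size at least two. Hence $n+c\ge k+|K|+s+2(n-s-2)$, that is,
$$s\ge n-c+k+|K|-4.$$
It follows that at least $n-c+2k-3$ goods precede every good of $B$. If $|K|>k$, the singletons supply that many. If $|K|=k$, the singletons and the first good of $K$ do. This leaves at most $2c-2k+3$ goods. ∎

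We can now prove both results for goods.

**Theorem 2.** *Let $c\ge5$. Every instance with $n>r_c$ agents and at most $n+c$ goods has an MMS allocation.*

*Proof.* By Lemma 1, assume that the instance is ordered and $m=n+c$. Note that $n>r_c$ implies $n\ge c$. Let $\mathcal S$ consist of

- the singletons $\{g\}$ with $n-c<g<n$, and
- for each $j\ge2$, all $j$-element subsets of the last $2c-2j$ goods.

Then $|\mathcal S|=r_c<n$. Take $i$ and the agents $a_S$ from Lemma 5. Take a standard partition of $i$, with $K$ as in Lemma 6. Apart from $K$ and $\{1\},\dots,\{n-c\}$, it has $c-1$ bundles. Each such bundle $B$ has a stem in $\mathcal S$:

1. If $|B|=k\ge3$, delete the first good of $B$. By Lemma 6, what remains is a $(k-1)$-element subset of the last $2c-2(k-1)$ goods.
2. If $|B|\le2$ and $B$ contains a good $g<n$, take $\{g\}$.
3. Otherwise $B$ is a pair, since $s<n$, and it lies within the last $c+1\le2c-4$ goods. Take $B$ itself.

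These stems are distinct, as they are non-empty subsets of disjoint bundles. Give each of the $c-1$ bundles to the agent $a_S$ of its stem $S$, who accepts it because $i$ does. Give $K$ to $i$, and give the goods $1,\dots,n-c$ to the remaining $n-c$ agents, one each. This is an MMS allocation. ∎

**Theorem 1.** *For every integer $c>0$ there is an $n_c\le\lfloor 0.6597^c\cdot c!\rfloor$ such that every instance with $n\ge n_c$ agents and at most $n+c$ goods has an MMS allocation.*

*Proof.* For $c\le5$, Lemma 3 applies to any number of agents. For $c\ge6$ we take $n_c=r_c+1$. By Theorem 2, it suffices to check that this integer is at most $0.6597^c\cdot c!$. For $c=6$, we have $r_6=5+28+20+1=54$ and $0.6597^6\cdot6!>59$.

For larger $c$, let $b_t=\sum_{j\ge0}\binom{t-2j}{j}$. Then $b_1=b_2=1$ and $b_3=2$, and Pascal's rule gives $b_t=b_{t-1}+b_{t-3}$ for $t\ge4$. Since $(3/2)^2+1<(3/2)^3$, it follows that $b_t\le(3/2)^{t-1}$ for all $t\ge1$. Hence
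$$r_c+1\le r_c+c=b_{2c}\le(3/2)^{2c-1}.$$
At $c=7$ the right-hand side is below $195$, while $0.6597^7\cdot7!>274$. Passing from $c\ge7$ to $c+1$ multiplies the first quantity by $9/4$ and the second by $0.6597(c+1)>5$. ∎

## 4 Fair Allocation of Chores

For chores we number the items from worst to best, so that *ordered* means $v_i(1)\le\dots\le v_i(m)$. Let $m=n+c$ with $n\ge c\ge1$. Two kinds of bundles are now acceptable to everyone.

**Lemma 7.** *In an ordered instance with chores, every agent accepts every singleton and every pair contained in $\{n,\dots,m\}$.*

*Proof.* An agent accepts every subset of a bundle of her MMS partition, and hence every singleton. One of those bundles contains two of the chores $1,\dots,n+1$. Any pair within $\{n,\dots,m\}$ is at least as good as these two together. ∎

Lemmas 4–6 carry over as follows.

- In Lemma 4, an empty bundle can be filled with a chore from a bundle of size at least two. The swap is harmless because $\{g\}$ is acceptable and the larger bundle trades $g$ for a chore that is no worse.
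- In Lemma 5, the list is read in reverse.
- The proof of Lemma 6 does not refer to values.

**Theorem 3.** *For every integer $c>0$ there is an $n_c\le\lfloor 0.7838^c\cdot c!\rfloor$ such that every instance with $n\ge n_c$ agents and at most $n+c$ chores has an MMS allocation.*

*Proof.* We show that $n\ge r_c$ agents suffice for every $c\ge3$. In this range $r_c\ge c$. By Lemma 1, assume that the instance is ordered and $m=n+c$. Apply Lemma 5 to the family from the proof of Theorem 2 with $\{n-c+1\}$ removed, which has $r_c-1<n$ members. Take a standard partition of the resulting agent $i$, with $K$ as in Lemma 6.

Consider a bundle $B\ne K$. If $|B|\ge3$, then deleting its first chore gives a stem in the family, as before. If $B$ is a pair containing a chore $g<n$, then $g>n-c+1$ by Lemma 6, so $\{g\}$ is a stem in the family. Give each bundle of these two kinds to the agent $a_S$ of its stem, and give $K$ to $i$. By Lemma 7, the remaining bundles can go to the remaining agents in any order.

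It remains to compare the bounds. Since $r_3=3$, Lemma 2 shows that any number of agents suffices for $c\le3$. Next, $r_4=9<0.7838^4\cdot4!$ and $r_5=23<0.7838^5\cdot5!$. For $c\ge6$, we have already seen that $r_c<0.6597^c\cdot c!$. ∎

## 5 Conclusion and Future Work

Both of Hummel's bounds follow from a single greedy pass over a fixed family of sets. The resulting thresholds are also smaller. For example, $n+8$ goods require at most $r_8+1=270$ agents, where Theorem 1 asks for $1446$.

Lemma 5 holds for any family, so any smaller family that supplies the required stems would improve the bound at once. It would be interesting to know whether a better choice of standard partition allows a family of size $O(2^c)$ with an equally short proof.

## Appendix: Proofs of the Known Facts in Section 2

None of these arguments is new. The proof of Lemma 3 follows the one given in the appendix of [6].

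*Proof of Lemma 1.* Add items of value zero until there are $m$, and sort each agent's values separately to obtain an ordered instance. Neither step changes any maximin share. Take an MMS allocation of the ordered instance. Go through its items from best to worst, and let the owner of each pick her favourite remaining item of the unsorted instance. At the $t$-th turn only $t-1$ items are gone, so she gets at least her $t$-th highest value. Thus no agent is worse off than in the ordered instance. Finally, discard the added items. ∎

*Proof of Lemma 2.* A single agent takes everything. With two agents, the first presents an MMS partition and the second takes the bundle she prefers, which is worth at least $v_2(M)/2\ge\mu_2$. ∎

*Proof of Lemma 3.* We use induction on $n$. By Lemmas 1 and 2, assume that $n\ge3$ and that the instance is ordered with $m=n+5$. Fix an MMS partition for each agent. Say that an agent can *spare* $B$ if $M\setminus B$ splits into $n-1$ bundles that she accepts.

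It suffices to find a non-empty $B$ that one agent accepts and all others can spare. We give $B$ to that agent and apply the induction hypothesis to the others, whose maximin shares have not decreased. An agent $i$ can spare each of the following.

(a) *Any subset of one of her bundles.* Move the rest of that bundle into another.

(b) *A pair $\{g,h\}$, if one of her bundles contains distinct goods $x\le g$ and $y\le h$.* She can spare $\{x,y\}$ by (a). Every initial segment of $M$ contains at least as many goods of $M\setminus\{g,h\}$ as of $M\setminus\{x,y\}$. So the increasing bijection from $M\setminus\{x,y\}$ to $M\setminus\{g,h\}$ replaces each good by one that is no worse.

(c) *Any pair that she does not accept.* If it lies in one of her bundles, use (a). Otherwise, merge the two bundles that meet it and remove the pair, which leaves value more than $2\mu_i-\mu_i$.

Everyone can spare $\{1\}$ by (a). Everyone can spare $\{n,n+1\}$ by (b), because two of the goods $1,\dots,n+1$ share a bundle. We may therefore assume that nobody accepts either set.

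Then every bundle in the fixed partitions has at least two goods. As $m\le2n+2$, each partition contains at least $n-2$ pairs. Each of these pairs meets $\{1,\dots,n-1\}$, since otherwise its owner would accept $\{n,n+1\}$. Since $n(n-2)>(n-1)(n-2)$, some good $g$ lies in a pair in the partitions of at least $n-1$ agents.

Choose $n-1$ such agents, and let $B=\{g,h\}$ be the one among their pairs with the largest $h$. All of them can spare $B$ by (b). If the remaining agent accepts $B$, give it to her. Otherwise she can spare $B$ by (c), and we give it to an agent whose partition contains it. ∎
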